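\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[breaklinks]{hyperref}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Ob}{\mathcal O}
\newcommand{\pf}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}
\newcommand{\Norm}{\mathrm N}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sq}{\mathsf q}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
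\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title[CM-twists and ternary theta series]{CM-twists with trivial Selmer group via ternary theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve with a rational point of prime order $\ell\geq5$ over a totally real field $F$ of degree $g$. Assuming local hypotheses and a congruence for a sum of class numbers, Beckwith and Ho\`ang found $\gg X^{1/(2g)}/\log X$ totally negative twists of $E$ with discriminant norm below $X$ and trivial $\ell$-Selmer group. We give a short proof of their theorem that uses no Hilbert modular forms and neither of the theorems of Takai and Morrow on which it was based. The class numbers are controlled by Sturm's bound for the ordinary theta series of two neighbouring ternary lattices, and the Selmer groups by a direct isogeny descent. The proof gives the bound $\sqrt X/\log X$, and it needs only one suitable CM extension of $F$, of any discriminant, with relative class number prime to $\ell$.
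\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$ and an elliptic curve $E:y^2=x^3+Ax+B$ over it. Each class $d\in F^\times/(F^\times)^2$ determines a quadratic twist
\[
E^d:\ dy^2=x^3+Ax+B .
\]
Goldfeld's conjecture describes the distribution of ranks in this family when $F=\QQ$. Here we fix an odd prime $\ell$ and ask for more than rank zero, namely for the vanishing of the middle term in
\[
0\longrightarrow E^d(F)/\ell E^d(F)\longrightarrow\Sel_\ell(E^d,F)\longrightarrow\Sha(E^d/F)[\ell]\longrightarrow0 .
\]
For totally real $F$, let $\mathcal N_{E,\ell}(X)$ be the number of totally negative classes $d$ with $\Sel_\ell(E^d,F)=0$ for which the relative discriminant $D(F(\sqrt d)/F)$ has norm less than $X$.

James and Ono \cite{JO} obtained lower bounds of order $\sqrt X/\log X$ over $\QQ$. Beckwith and Ho\`ang \cite[Theorem~4.1]{BH} treated curves with a point of order $\ell$ over a totally real Galois field of degree $g\geq2$. They proved $\mathcal N_{E,\ell}(X)\gg X^{1/(2g)}/\log X$ when a certain sum of relative class numbers, attached to a large prime, is nonzero modulo $\ell$. Ho\`ang \cite{Hoang} has since raised the exponent to $1/2$ under a hypothesis of the same kind. Both proofs use Hilbert Eisenstein series of half-integral weight, the metaplectic computation \cite[Lemma~2.6]{BH}, and an extension \cite[Theorem~3.6]{BH} of a theorem of Morrow.

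We prove the theorem of Beckwith and Ho\`ang without these tools. Our general statement is Theorem~\ref{thm:main}, and theirs is recovered in full as Corollary~\ref{cor:BH}. Over a real quadratic field the result reads as follows.

\begin{theorem}\label{thm:quadratic}
Let $F$ be real quadratic and $\ell\geq5$ a prime, with $(F,\ell)\neq(\QQ(\sqrt5),5)$. Let $P\in E(F)$ have order $\ell$ and lie outside the kernel of reduction at each prime above $\ell$ \textup{(}see \S\ref{ss:ec}\textup{)}. Suppose that, for one totally negative $d_1\in F$, the curve $E^{d_1}$ has no prime of split multiplicative reduction and $\ell\nmid h(F(\sqrt{d_1}))/h(F)$. Then
\[
\mathcal N_{E,\ell}(X)\gg_{F,E,\ell}\frac{\sqrt X}{\log X}.
\]
\end{theorem}

\begin{example}\label{ex:intro}
For $F=\QQ(\sqrt2)$, $\ell=7$ and the curve
\[
E:\ y^2+xy+\sqrt2\,y=x^3+\sqrt2\,x^2-(14+12\sqrt2)x+24+18\sqrt2
\]
of \cite[Example~1.2]{BH}, one may take $d_1=-1$; see \S\ref{sec:example}.
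\end{example}

There are three steps. The first realizes relative class numbers as averaged representation numbers of a definite ternary form. This idea goes back to Gauss, Siegel and Eichler; see \cite{Gross} and \cite[Chapter~30]{Voight}. We impose local conditions on the vectors being counted, by confining them to a neighbourhood of one vector that generates $F(\sqrt{d_1})$. This treats all primes alike, so no twisting operators or dyadic characters are needed. No local density has to be evaluated either.

The second step passes from one CM extension to many. Its pattern, Sturm's bound at an auxiliary prime level, is that of Kohnen and Ono \cite{KO}. Takai \cite{Takai} carried it to totally real fields by diagonal restriction, and Ho\`ang \cite{Hoang} reached the exponent $1/2$ by adapting the restriction to a prime of degree one. Our series $\Theta^+-2\Theta$ is a lattice counterpart of their combinations of $U$ and $V$ operators. The difference lies in the proof that it is nonzero modulo $\ell$: we look at another cusp, where the leading coefficient is a single class number. For this reason no large prime occurs in our hypotheses. Expansions at other cusps were used for nonvanishing modulo $\ell$ by Bruinier \cite{Bruinier}. Other approaches to indivisibility are in \cite{Naito,Wiles,BRR}. We do not address the further results of \cite{Hoang}, such as uniformity in $\ell$.

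The third step is a descent along the isogeny with kernel $\langle P\rangle$. The link with class groups is due to Frey \cite{Frey} over $\QQ$ and to Morrow \cite{Morrow} over number fields. They bound the Selmer group from both sides. Only a vanishing statement is needed here, and it has a short direct proof.

Section~\ref{sec:theta} contains the first two steps and Section~\ref{sec:ec} the third. They are combined in Section~\ref{sec:main}, and Section~\ref{sec:example} treats the example.

\section{Theta series}\label{sec:theta}

\subsection{Background}\label{ss:background}

From now on $F$ is totally real of degree $g$, with ring of integers $\Ob$, totally positive integers $\Ob_+$ and finite adeles $\Af$. The prime $\ell$ satisfies
\begin{equation}\label{eq:ell}
[F(\zeta_\ell):F]>2 .
\end{equation}
Thus $\ell\geq5$, and no quadratic extension of $F$ contains $\zeta_\ell$. For a CM (totally imaginary quadratic) extension $K/F$ put $h^-(K)=h(K)/h(F)$. Since $\ell$ is odd, $\Cl(F)\otimes\ZZ_\ell$ maps isomorphically onto the part of $\Cl(K)\otimes\ZZ_\ell$ fixed by complex conjugation. The order of the minus part is therefore the $\ell$-part of $h^-(K)$.

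Write $e(x)=e^{2\pi ix}$, $q^x=e(xz)$, $\sS=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$ and $\sT=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$. Congruences with no stated modulus are modulo $\ell\ZZ_{(\ell)}$. We use two classical facts about modular forms in one variable.

\smallskip
\emph{Sturm's bound} \cite{Sturm}. Let $\Gamma\ni\sT$ be a congruence subgroup, and let $f\in M_k(\Gamma)$ have coefficients in $\ZZ_{(\ell)}$. If the coefficient of $q^n$ is $\equiv0$ for every $n\leq k[\SL_2(\ZZ):\Gamma]/12$, then $f\equiv0$.

\smallskip
\emph{The theta transformation law} (\cite[\S3.1]{Ebeling}, \cite{Stromberg}). Let $D$ be a finite abelian group with a nondegenerate quadratic form $\sq:D\to\QQ/\ZZ$ and associated pairing $(\mu,\nu)=\sq(\mu+\nu)-\sq(\mu)-\sq(\nu)$. Suppose that the Gauss sum $\mathfrak g(D)=\sum_\nu e(\sq(\nu))$ has square $\pm\#D$. Then
\begin{equation}\label{eq:weil}
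[\mu]\,|\,\sT=e(\sq(\mu))\,[\mu],\qquad
[\mu]\,|\,\sS=\frac1{\mathfrak g(D)}\sum_{\nu\in D}e(-(\mu,\nu))\,[\nu]
\end{equation}
defines a right action of $\SL_2(\ZZ)$ on $\CC[D]$, which is trivial on $\Gamma(n)$ if $n\sq=0$. Let $M$ be a $\ZZ$-lattice of rank $2k$ with a positive definite $\ZZ$-valued quadratic form $\sq$, and let $M^*$ be its dual. Then $D=M^*/M$ satisfies the condition above, and the map $[\mu]\mapsto\sum_{x\in\mu+M}q^{\sq(x)}$ carries \eqref{eq:weil} to the slash action of weight $k$.

\subsection{Sturm's bound at another cusp}

Given positive integers $k,N$ and a prime $p\nmid N\ell$, put
\[
\kappa=(k+1)[\SL_2(\ZZ):\Gamma_1(N)],\qquad \Gamma_p=\Gamma_1(N)\cap\Gamma_0(p),
\]
and choose $\gamma\in\Gamma(N)$ with $\gamma\equiv\sS\pmod p$. Note that $\kappa$ is independent of $p$. The next lemma is a case of the $q$-expansion principle combined with Sturm's bound. We prove it by taking a trace, in the manner of Serre \cite[\S3]{Serre}.

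\begin{lemma}\label{lem:cusp}
Let $p>\kappa$ and $f\in M_k(\Gamma_p)$. Suppose that $f$ and $f^*=f|_k\gamma=\sum_{n\in p^{-1}\ZZ}c(n)q^n$ have coefficients in $\ZZ_{(\ell)}$. If $c(n)\equiv0$ for all $n\leq\kappa$, then $f\equiv0$.
\end{lemma}

\begin{proof}
The form $f^*$ is invariant under $\gamma^{-1}\Gamma_p\gamma$, the group of matrices in $\Gamma_1(N)$ whose upper right entry is divisible by $p$. Hence $f^*(pz)\in M_k(\Gamma_p)$. Its coefficients vanish modulo $\ell$ up to $q^{p\kappa}$, and $[\Gamma_1(N):\Gamma_p]=p+1$, so Sturm's bound gives $f^*\equiv0$.

Let $\Delta=q-24q^2+\cdots$ be the discriminant form. The cosets $\Gamma_p\backslash\Gamma_1(N)$ are represented by $1$ and the $\gamma\sT^m$ with $0\leq m<p$. The trace of $f(z)\Delta(pz)$ to $M_{k+12}(\Gamma_1(N))$ is therefore
\[
f(z)\Delta(pz)+p^{-12}\sum_{m=0}^{p-1}f^*(z+m)\,\Delta\Bigl(\frac{z+m}p\Bigr).
\]
The sum over $m$ is $p$ times the part of $f^*(z)\Delta(z/p)$ with integral exponents, so it is $\equiv0$. Thus the trace is congruent to $f(z)\Delta(pz)$, which is divisible by $q^p$. Since $p>\kappa$, Sturm's bound at level $N$ gives $f(z)\Delta(pz)\equiv0$, and so $f\equiv0$.
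\end{proof}

\subsection{Representation numbers}\label{ss:rep}

Fix a totally negative $d_1\in F$ and a finite set $\Sigma$ of primes containing all those at which $2$ or $d_1$ is not a unit. For totally positive $\xi\in F$ put $K_\xi=F(\sqrt{d_1\xi})$.

Let $B$ be the quaternion algebra over $F$ with generators $i,j$ satisfying $i^2=-1$, $j^2=d_1$ and $ij=-ji$. Its trace zero subspace $V$ carries the totally positive definite form
\[
Q(x)=x^2/d_1,\qquad\text{with }Q(j)=1 .
\]
The algebraic group $G=B^\times/F^\times=\SO(V)$ acts on $V$ by conjugation; we write the action as $x\mapsto sx$. Since $B$ is totally definite, $G(F)$ is discrete and cocompact in $G(\Af)$ \cite[Chapter~27]{Voight}.

For each prime $v$ we choose a compact open subgroup $U_v\subset G(F_v)$ and a $U_v$-stable compact open set $\Omega_v\subset V_v$.
\begin{itemize}[leftmargin=*]
\item For $v\notin\Sigma$, identify the order $\Ob_v[i,j]$ with $M_2(\Ob_v)$. Let $\Omega_v=L_v$ be its trace zero lattice, and let $U_v=\PGL_2(\Ob_v)$.
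\item For $v\in\Sigma$, let $U_v$ be any compact open subgroup containing the maximal compact subgroup of $F_v[j]^\times/F_v^\times$. (That compact group preserves a lattice in $V_v$, whose stabilizer will do.) Put $\Omega_v=\Ob_v^\times\cdot U_vj$. This set is open because the map $(t,u)\mapsto t\cdot uj$ has surjective differential.
\end{itemize}
Put $U=\prod U_v$ and $\Omega=\prod\Omega_v$. The local conditions will come from the identity
\begin{equation}\label{eq:squares}
Q(\Omega_v)=(\Ob_v^\times)^2\qquad(v\in\Sigma).
\end{equation}
Normalize Haar measure by $\vol(U)=1$. For a compact open set $Y\subset V(\Af)$ define
\begin{equation}\label{eq:r}
r_Y(\xi)=\int_{G(F)\backslash G(\Af)}\#\{x\in V\cap sY:Q(x)=\xi\}\,ds .
\end{equation}
If an open subgroup $U'\subset U$ stabilizes $Y$, this is a weighted sum over the finite set $G(F)\backslash G(\Af)/U'$. By invariance of the measure, $r_{sY}=r_Y$ for all $s\in G(\Af)$.

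\begin{lemma}\label{lem:class}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $Y$ is stable under an open subgroup $U'\subset U$ of index prime to $\ell$, then $r_Y(\xi)\in h^-(K_\xi)\,\ZZ_{(\ell)}$ for all totally positive $\xi\in F$.
\item We have $r_\Omega(1)\in h^-(K_1)\,\ZZ_{(\ell)}^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\xi=Q(x)$ for some $x\in V$. Then $K=F[x]$ is isomorphic to $K_\xi$. By the Skolem--Noether theorem the vectors of norm $\xi$ form one $G(F)$-orbit, and the stabilizer of $x$ is the torus $T=K^\times/F^\times$. Unfolding \eqref{eq:r} gives
\[
r_Y(\xi)=\vol(T(F)\backslash H),\qquad H=\{s\in G(\Af):s^{-1}x\in Y\}.
\]
Let $C$ be the maximal compact subgroup of $T(\Af)$. When $C$ is given volume $1$, the covolume of $T(F)$ in $T(\Af)$ is
\[
m=\frac{[T(\Af):T(F)C]}{\#(T(F)\cap C)} .
\]
The image of $\widehat\Ob_K^\times$ has index a power of $2$ in $C$, one factor for each ramified prime. So, up to a power of $2$, the numerator is the order of the cokernel of $\Cl(F)\to\Cl(K)$. The finite group $T(F)\cap C$ embeds in the roots of unity of $K$ by $\alpha\mapsto\alpha/\bar\alpha$, so its order is prime to $\ell$. Hence $m\in h^-(K)\ZZ_{(\ell)}^\times$.

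The set $H$ is a disjoint union of double cosets $T(\Af)sU'$, and such a double coset contributes
\begin{equation}\label{eq:coset}
\frac{[C:C_s]}{[U:U']}\,m,\qquad C_s=T(\Af)\cap sU's^{-1},
\end{equation}
to the volume. There are finitely many of them because $r_Y(\xi)$ is finite. This proves (a).

(b) Take $x=j$, $Y=\Omega$ and $U'=U$. By construction $C\subset U$. We find the double cosets one prime at a time. For $v\notin\Sigma$, a matrix in $L_v$ with square $d_1$ is not scalar modulo $v$, so it is $\GL_2(\Ob_v)$-conjugate to the companion matrix of $X^2-d_1$. There is thus one double coset, represented by $1$. For $v\in\Sigma$, the vectors of norm $1$ in $\Omega_v$ form the set $U_vj\cup U_v(-j)$. There are thus one or two double cosets, represented by $1$ and $i$. The element $i$ normalizes $T$, hence also its local maximal compact subgroups. So $C_s=C$ for every double coset, and \eqref{eq:coset} shows that $r_\Omega(1)/m$ is a power of $2$.
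\end{proof}

\subsection{Neighbouring lattices}\label{ss:neighbours}

We first fix the level. Put $\Lambda=\prod\Lambda_v$, where $\Lambda_v=L_v$ for $v\notin\Sigma$, and for $v\in\Sigma$ the lattice $\Lambda_v$ is so small that $\Omega_v+\Lambda_v=\Omega_v$ and $Q(\Lambda_v)\subset\Ob_v$. Let $\Lambda^*$ be the dual of $\Lambda$ for the form $\Tr Q=\Tr_{F/\QQ}\circ\,Q$. This form is integral on $\Lambda$ and on $\Omega=\Omega+\Lambda$, so $\Omega\subset\Lambda^*$. Choose $N\geq1$ divisible by $4\ell$, by the discriminant of $F$ and by the primes in $\Sigma$, such that $N\Tr Q$ is integral on $\Lambda^*$.

Now let $\pf$ be a prime of $F$ whose norm is a rational prime $p\nmid N$. Then $F_\pf=\QQ_p$, and $V_\pf$ consists of the matrices $\begin{psmallmatrix}a&b\\c&-a\end{psmallmatrix}$, with $Q=(a^2+bc)/d_1$. Let $L=L_\pf$, and let $L'$ be its conjugate by $\begin{psmallmatrix}1&0\\0&p\end{psmallmatrix}$. In the coordinates $(a,b,c)$,
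\begin{align*}
L&=\ZZ_p\times\ZZ_p\times\ZZ_p, & L^-&:=L\cap L'=\ZZ_p\times\ZZ_p\times p\ZZ_p,\\
L'&=\ZZ_p\times p^{-1}\ZZ_p\times p\ZZ_p, & L^+&:=L+L'=\ZZ_p\times p^{-1}\ZZ_p\times\ZZ_p .
\end{align*}
Let $\Omega^\pm$ be obtained from $\Omega$ by replacing the factor $L$ with $L^\pm$. Both sets are stable under the subgroup $U'\subset U$, of index $p+1$, of elements that are upper triangular modulo $\pf$. Write $r=r_\Omega$ and $r^\pm=r_{\Omega^\pm}$. The functions $r$ and $r^-$ are supported on $\Ob_+$, and $r^+$ on the totally positive elements of $\pf^{-1}$; the value $\xi=0$ is excluded by \eqref{eq:squares}.

\begin{lemma}\label{lem:inert}
If $\xi\in\Ob_+$ and $d_1\xi$ is not a square modulo $\pf$, then $r^-(\xi)=0$ and $r^+(\xi)=2r(\xi)$.
\end{lemma}

\begin{proof}
On $L^-$ we have $d_1Q\equiv a^2\pmod p$, so $L^-$ has no vector of norm $\xi$. A vector of norm $\xi$ in $L^+$ has $bc\in\ZZ_p$, so it lies in $L$ or in $L'$. It cannot lie in both. As $L'$ is conjugate to $L$, each case contributes $r(\xi)$.
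\end{proof}

Put $\vartheta=\sum_{n\in\ZZ}q^{n^2}$ and
\[
\Theta=\vartheta^g\sum_\xi r(\xi)\,q^{\Tr\xi},\qquad
\Theta^\pm=\vartheta^g\sum_\xi r^\pm(\xi)\,q^{\Tr\xi}.
\]
The factor $\vartheta^g$ serves only to make the weight integral.

\begin{lemma}\label{lem:modular}
We have $\Theta\in M_{2g}(\Gamma_1(N))$, $\Theta^-\in M_{2g}(\Gamma_p)$ and $p\,\Theta^-|_{2g}\gamma=\Theta^+$.
\end{lemma}

\begin{proof}
The three series are sums over $s\in G(F)\backslash G(\Af)/U'$ with the same weights, so it suffices to treat the terms belonging to one $s$. Let $\Lambda^-$ be $\Lambda$ with $L$ replaced by $L^-$, and consider the lattice of rank $4g$
\[
M=(V\cap s\Lambda^-)\oplus\ZZ^g,\qquad \sq(x,y)=\Tr Q(x)+y_1^2+\dots+y_g^2 .
\]
The dual of $L^-$ is $L^+$, so $M^*/M$ is the orthogonal sum of
\[
D_N=\Lambda^*/\Lambda\oplus(\tfrac12\ZZ/\ZZ)^g\qquad\text{and}\qquad D_p=L^+/L^- .
\]
In the coordinates $(m,n)=(pb/d_1,c)$ we have $D_p=\FF_p^2$, with $\sq(m,n)=mn/p$ and $\mathfrak g(D_p)=p$. The action \eqref{eq:weil} on $\CC[M^*/M]$ is therefore the tensor product of those on $\CC[D_N]$ and $\CC[D_p]$.

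Let $\varphi=\sum_{\mu\in\Omega/\Lambda}[\mu]\in\CC[D_N]$. It is fixed by $\sT$, because $\Tr Q$ is integral on $\Omega$, and by $\Gamma(N)$. So it is fixed by $\Gamma_1(N)$. In $\CC[D_p]$ put
\[
w_{(m,t)}=\sum_{n\in\FF_p}e(tn/p)\,[(m,n)].
\]
Then \eqref{eq:weil} gives $w_{(m,t)}|\sT=w_{(m,m+t)}$ and $w_{(m,t)}|\sS=w_{(t,-m)}$. In other words, $\SL_2(\ZZ)$ permutes these vectors as it permutes the row vectors $(m,t)\in\FF_p^2$.

The terms of $\Theta$, $p\Theta^-$ and $\Theta^+$ belonging to $s$ are the theta series of
\[
\varphi\otimes w_{(0,0)},\qquad \varphi\otimes\sum_tw_{(0,t)},\qquad \varphi\otimes\sum_tw_{(t,0)}
\]
respectively. The first vector is fixed by $\Gamma_1(N)$, the second is fixed by $\Gamma_p$, and $\gamma$ sends the second to the third.
\end{proof}

\subsection{The indivisibility theorem}

\begin{theorem}\label{thm:class}
Assume \eqref{eq:ell}. Let $K_1=F(\sqrt{d_1})$ be a CM extension with $\ell\nmid h^-(K_1)$, and let $\Sigma$ be a finite set of primes of $F$. Then there are $\gg_{F,\ell,d_1,\Sigma}\sqrt X/\log X$ CM extensions $K=F(\sqrt d)$ such that $\Norm D(K/F)<X$, $\ell\nmid h^-(K)$, and $d/d_1$ is a square in $F_v$ for every $v\in\Sigma$.
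\end{theorem}

\begin{proof}
Enlarge $\Sigma$ as in \S\ref{ss:rep}. Take $N$ as in \S\ref{ss:neighbours}, and $\kappa$ as in Lemma~\ref{lem:cusp} with $k=2g$. The set $\Xi=\{\xi\in\Ob_+:\Tr\xi\leq\kappa\}$ is finite and contains $1$. Let $\mathcal P$ be the set of primes $\pf$ of prime norm $p>\kappa$, $p\nmid N$, such that
\[
\ell\nmid p+1\qquad\text{and}\qquad d_1\xi\text{ is a nonsquare modulo }\pf\text{ for all }\xi\in\Xi .
\]

This set has positive density. Indeed, consider the abelian extension of $F$ generated by $\zeta_\ell$ and the $K_\xi$ with $\xi\in\Xi$. Let $\rho$ be a complex conjugation in its Galois group, and let $\sigma$ restrict to a generator of $\Gal(F(\zeta_\ell)/F)$. Then $\rho\sigma^2$ is nontrivial on each of these $K_\xi$, and by \eqref{eq:ell} it does not invert $\zeta_\ell$. All but finitely many primes of degree one with Frobenius $\rho\sigma^2$ lie in $\mathcal P$, and Chebotarev's theorem applies.

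Fix $\pf\in\mathcal P$. By Lemma~\ref{lem:modular},
\[
f=p\,\Theta^--2\Theta\in M_{2g}(\Gamma_p),\qquad f|_{2g}\gamma=\Theta^+-2\Theta .
\]
Both series have coefficients in $\ZZ_{(\ell)}$ by Lemma~\ref{lem:class}(a), since $\ell\nmid p+1$. As in \cite[Remark~4.2]{BH}, the inequality of arithmetic and geometric means shows that $1$ is the only element of $\Ob_+$ with trace at most $g$. We have $r^-(1)=0$ by Lemma~\ref{lem:inert}, so Lemma~\ref{lem:class}(b) gives
\[
f=-2r(1)\,q^g+\cdots\not\equiv0 .
\]
By Lemma~\ref{lem:cusp} there is a totally positive $\xi\in\pf^{-1}$ with
\[
\Tr\xi\leq\kappa,\qquad r^+(\xi)-2r(\xi)\not\equiv0 .
\]
Lemma~\ref{lem:inert} rules out $\xi\in\Ob$. Hence $\ord_\pf\xi=-1$, $r(\xi)=0$ and $r^+(\xi)\not\equiv0$.

It follows from Lemma~\ref{lem:class}(a) that $\ell\nmid h^-(K_\xi)$, and from \eqref{eq:squares} that $\xi$ is a square at each $v\in\Sigma$. Outside $\Sigma$ the extension $K_\xi/F$ is tamely ramified at the primes where $\xi$ has odd valuation, and unramified elsewhere. So $\pf$ ramifies, and $D(K_\xi/F)$ divides $D(K_1/F)\,\xi\pf^2$. Since $\Norm\xi\leq(\kappa/g)^g$,
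\[
\Norm D(K_\xi/F)\leq c_0p^2,\qquad c_0=(\kappa/g)^g\,\Norm D(K_1/F).
\]

There are $\gg\sqrt X/\log X$ primes in $\mathcal P$ with $X^{1/3}<p<\sqrt{X/c_0}$. Each of them ramifies in an extension of the required kind, and at most two of them divide any one discriminant of norm less than $X$.
\end{proof}

\section{Elliptic curves}\label{sec:ec}

\subsection{Background}\label{ss:ec}

Let $E/F$ have conductor $N(E)$ and invariant $j_E$. If $\ord_v(j_E)<0$, then $E/F_v$ is the twist of a Tate curve by a unique character $\psi_v$ with $\psi_v^2=1$, and $\psi_v=1$ exactly when the reduction is split multiplicative \cite[Theorem~C.14.1]{AEC}. The Tate parametrization $\tau:\overline F_v^{\,\times}/q_v^\ZZ\to E(\overline F_v)$ gives an exact sequence of Galois modules
\begin{equation}\label{eq:tate}
0\longrightarrow\mu_\ell\otimes\psi_v\overset{\tau}\longrightarrow E[\ell]\longrightarrow\FF_\ell\otimes\psi_v\longrightarrow0 .
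\end{equation}
As in \cite{Morrow,BH}, the \emph{kernel of reduction} at such a prime is the image under $\tau$ of the principal units. If $\ord_v(j_E)\geq0$, it is the usual kernel over any extension where $E$ has good reduction. In this section we assume:
\begin{enumerate}[label=\textup{(P)},leftmargin=*]
\item there is a point $P\in E(F)$ of order $\ell$ that lies outside the kernel of reduction at every prime above $\ell$.
\end{enumerate}
Call $d\in F^\times$ \emph{admissible} if it is totally negative and $E^d$ has split multiplicative reduction at no prime. The second condition says that $\psi_v$ is not the character of $F_v(\sqrt d)/F_v$ at any $v$ with $\ord_v(j_E)<0$.

\subsection{The local conditions}

The conditions in part (b) below are those of \cite[Theorem~3.6]{BH}.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $v\mid\ell$ and $\ord_v(j_E)<0$, then $P\notin\tau(\mu_\ell)$ and $\psi_v=1$.
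\item A totally negative $d$ is admissible if, in $F(\sqrt d)/F$,
\begin{enumerate}[label=\textup{(\arabic*)}]
\item each $v\mid N(E)$ above $2$ ramifies;
\item each $v\mid\ell$ with $\ord_v(j_E)<0$ is inert;
\item each $v\mid N(E)$ prime to $2\ell$ is inert if $E/F_v$ is a Tate curve, and split if it is not.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $\ell$th roots of unity are principal units, so $P\notin\tau(\mu_\ell)$ by (P). The image of $P$ in $\FF_\ell\otimes\psi_v$ is then a nonzero invariant vector, which forces $\psi_v=1$.

(b) Suppose that $\ord_v(j_E)<0$, so that $v\mid N(E)$, and that $\psi_v$ is the character of $F_v(\sqrt d)/F_v$. For $v\nmid2\ell$ this contradicts (3), and for $v\mid\ell$ it contradicts (2) and (a). For $v\mid2$, the character $\psi_v$ is ramified by (1), while $\mu_\ell$ is unramified. Inertia then acts nontrivially on both ends of \eqref{eq:tate}, so it cannot fix $P$, again a contradiction.
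\end{proof}

\subsection{Descent in the style of Frey and Morrow}

\begin{theorem}\label{thm:descent}
Assume \eqref{eq:ell} and \textup{(P)}. If $d$ is admissible and $\ell\nmid h^-(F(\sqrt d))$, then $\Sel_\ell(E^d,F)=0$.
\end{theorem}

\begin{proof}
Put $K=F(\sqrt d)$ and $A=E^d$. Let $\phi:A\to A'$ be the twist of $E\to E/\langle P\rangle$, and let $\hat\phi$ be its dual. The sequence $0\to A[\phi]\to A[\ell]\to A'[\hat\phi]\to0$ gives an exact sequence
\[
\Sel_\phi(A,F)\longrightarrow\Sel_\ell(A,F)\longrightarrow\Sel_{\hat\phi}(A',F),
\]
and we show that the outer groups vanish. Over $K$ we have $A\cong E$, $A[\phi]\cong\ZZ/\ell$ and $A'[\hat\phi]\cong\mu_\ell$. As $\ell$ is odd, restriction gives
\begin{align*}
H^1(F,A[\phi])&\cong\Hom(\Gal(\overline K/K),\ZZ/\ell)^-,\\
H^1(F,A'[\hat\phi])&\cong(K^\times/K^{\times\ell})^-,
\end{align*}
where the superscript denotes the minus part for complex conjugation. Let $\beta$ and $\alpha$ be Selmer classes in the first and second group respectively. We claim that, at every prime $w$ of $K$,
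\begin{equation}\label{eq:claim}
\beta\text{ is unramified}\qquad\text{and}\qquad\ell\mid\ord_w(\alpha).
\end{equation}
Let $v$ be the prime below $w$. At $v$, the classes $\beta$ and $\alpha$ are those of torsors $\phi^{-1}(R')$ and $\hat\phi^{-1}(R)$, with $R'\in A'(F_v)$ and $R\in A(F_v)$.

\emph{Case 1: $v\nmid\ell$.} Neither $A$ nor the isogenous curve $A'$ has split multiplicative reduction. Their Tamagawa numbers are therefore at most $4$ \cite[VII.6.1]{AEC}, and so prime to $\ell$. Over the maximal unramified extension $F_v^{\mathrm{nr}}$, the group of points with nonsingular reduction is $\ell$-divisible, by Hensel's lemma. Hence $R$ and $R'$ are divisible by $\ell$ over $F_v^{\mathrm{nr}}$. Both torsors become trivial there, which gives \eqref{eq:claim}.

\emph{Case 2: $v\mid\ell$ and $\ord_v(j_E)\geq0$.} The residue characteristic is at least $5$, so $E$ acquires good reduction over the field $\mathcal K$ obtained from $K_w$ by adjoining a twelfth root of a uniformizer. As $\ell\nmid12$, it suffices to prove \eqref{eq:claim} over $\mathcal K$. By (P), the point $P$ generates a constant subgroup scheme $\ZZ/\ell$ of the smooth model over $\Ob_{\mathcal K}$. So $\phi$ and $\hat\phi$ extend to isogenies of smooth models whose kernels are $\ZZ/\ell$ and its Cartier dual $\mu_\ell$ \cite[\S2.8]{KM}. Both torsors thus extend over $\Ob_{\mathcal K}$. The first is \'etale, and the second has class in $H^1_{\mathrm{fppf}}(\Ob_{\mathcal K},\mu_\ell)=\Ob_{\mathcal K}^\times/\Ob_{\mathcal K}^{\times\ell}$. This gives \eqref{eq:claim}.

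\emph{Case 3: $v\mid\ell$ and $\ord_v(j_E)<0$.} By Lemma~\ref{lem:local}(a), $E/F_v$ is a Tate curve. Since $A/F_v$ is not, $v$ does not split in $K$. Hence
\[
\ord_w(\alpha)=\ord_w(\bar\alpha)\equiv-\ord_w(\alpha)\pmod\ell,
\]
and $\ell\mid\ord_w(\alpha)$. By the same lemma, $\langle P\rangle$ is generated by $\tau(u)$ for some $u\in F_v^\times$ with $u^\ell=q_v$. On $K_w$-points $\phi$ is then the surjection $K_w^\times/q_v^\ZZ\to K_w^\times/u^\ZZ$, so $\beta$ is trivial at $w$. This completes the proof of \eqref{eq:claim}.

The minus part of $\Cl(K)\otimes\ZZ_\ell$ is zero by hypothesis, so $\beta=0$ by class field theory. The classes in $K^\times/K^{\times\ell}$ with all valuations divisible by $\ell$ form an extension of $\Cl(K)[\ell]$ by $\Ob_K^\times/\Ob_K^{\times\ell}$. The latter group also has zero minus part: for a unit $\epsilon$ the quotient $\epsilon/\bar\epsilon$ is a root of unity, and it is an $\ell$th power because $\zeta_\ell\notin K$. So $\alpha$ is trivial.
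\end{proof}

\section{Main Theorem}\label{sec:main}

\subsection{Statement}

\begin{theorem}\label{thm:main}
Let $F$ be a totally real field and $\ell$ a prime with $[F(\zeta_\ell):F]>2$. Let $E/F$ be an elliptic curve satisfying \textup{(P)}. If $\ell\nmid h^-(F(\sqrt{d_1}))$ for some admissible $d_1$, then
\[
\mathcal N_{E,\ell}(X)\gg_{F,E,\ell}\frac{\sqrt X}{\log X}\qquad(X\to\infty).
\]
\end{theorem}

To state the theorem of Beckwith and Ho\`ang, we recall that they attach a quadratic residue class character $\chi_\pf$ and a sign $\varepsilon_\pf$ to each prime $\pf\mid\ell N(E)$. For $\pf\mid2$ the pair is chosen so that $\chi_\pf(\eta)=\varepsilon_\pf$ forces $\pf$ to ramify in $F(\sqrt{-\eta})$. For $\pf\nmid2$ one has $\chi_\pf=\bigl(\frac{\cdot}{\pf}\bigr)$ and
\[
\Bigl(\frac{-1}{\pf}\Bigr)\varepsilon_\pf=
\begin{cases}
-1&\text{if }\pf\nmid\ell\text{ and }E/F_\pf\text{ is a Tate curve},\\
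+1&\text{if }\pf\nmid\ell\text{ and }E/F_\pf\text{ is not a Tate curve},\\
-1&\text{if }\pf\mid\ell\text{ and }\ord_\pf(j_E)<0,
\end{cases}
\]
the remaining signs being arbitrary. Below, $Q_K\in\{1,2\}$ is the Hasse unit index and $w_K$ is the number of roots of unity of $K$. The factor $\beta(\eta/2)$ is Takai's divisor sum, about which we need only know that it is an integer. Our variable $\eta$ is their $2\xi$.

\begin{corollary}[{\cite[Theorem~4.1]{BH}}]\label{cor:BH}
Let $F$ be totally real of degree $g\geq2$, let $\ell\geq5$ be a prime with $[F(\zeta_\ell):F]\geq2g$, and let $E/F$ satisfy \textup{(P)}. Suppose that, for some rational prime $q_0$,
\begin{equation}\label{eq:BH}
\sum_\eta\beta(\eta/2)\,\frac{2^g\,h^-(F(\sqrt{-\eta}))}{Q_{F(\sqrt{-\eta})}\,w_{F(\sqrt{-\eta})}}\not\equiv0\pmod\ell,
\end{equation}
where $\eta$ runs over the elements of $\Ob_+$ with $\Tr\eta=q_0g$, $(q_0,\eta)\neq\Ob$ and $\chi_\pf(\eta)=\varepsilon_\pf$ for all $\pf\mid\ell N(E)$. Then
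\[
\mathcal N_{E,\ell}(X)\gg_{F,E,\ell}\frac{\sqrt X}{\log X}\geq\frac{X^{1/(2g)}}{\log X}.
\]
\end{corollary}

The statement in \cite{BH} has further hypotheses, which we do not use: that $F/\QQ$ is Galois, that $\ell\nmid h(F)$, that $q_0$ is unramified and exceeds an explicit constant, and the congruence (ii) at the primes of bad reduction.

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:class} to $d_1$ and $\Sigma=\{v:\ord_v(j_E)<0\}$. It gives $\gg\sqrt X/\log X$ totally negative classes $d$ with discriminant norm below $X$ and $\ell\nmid h^-(F(\sqrt d))$. Each lies in the same square class as $d_1$ at every $v\in\Sigma$, so it is admissible. Theorem~\ref{thm:descent} gives $\Sel_\ell(E^d,F)=0$. Fixing one $d_1$ for each triple $(F,E,\ell)$ makes the implied constant depend on that triple alone.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BH}]
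Since $2g>2$, condition \eqref{eq:ell} holds, and the denominators in \eqref{eq:BH} are prime to $\ell$. So $\ell\nmid h^-(F(\sqrt{-\eta}))$ for some $\eta$ in the sum. The equalities $\chi_\pf(\eta)=\varepsilon_\pf$ imply conditions (1)--(3) of Lemma~\ref{lem:local}(b) for $d_1=-\eta$. Thus $d_1$ is admissible, and Theorem~\ref{thm:main} applies.
\end{proof}

Theorem~\ref{thm:quadratic} is also a special case of Theorem~\ref{thm:main}. For real quadratic $F$ we have $[F(\zeta_\ell):F]\geq(\ell-1)/2>2$ when $\ell\geq7$, and $[F(\zeta_5):F]=4$ unless $F=\QQ(\sqrt5)$.

\section{Example}\label{sec:example}

Let $F=\QQ(\sqrt2)$, $\ell=7$ and $E$ be as in Example~\ref{ex:intro}. We take the following data from \cite[\S5]{BH}. The given model is minimal, and $P=(-\sqrt2,-4-4\sqrt2)$ has order $7$. The bad primes are $\qf=(\sqrt2)$ and $\pf_{71}=(11-5\sqrt2)$, and the reduction at both is split multiplicative.

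The point $P$ has integral coordinates and the reduction above $7$ is good, so (P) holds. Take $d_1=-1$, so that $K_1=\QQ(\zeta_8)$ has class number $1$. The prime $\qf$ ramifies in $K_1/F$, and $\pf_{71}$ is inert because $71\equiv3\pmod4$. By Lemma~\ref{lem:local}(b), $-1$ is admissible. Hence
\[
\mathcal N_{E,7}(X)\gg\frac{\sqrt X}{\log X}.
\]
The field $\QQ(\zeta_8)$ takes the place of the fourteen-digit prime and the two class number computations in \cite[\S5]{BH}.

\end{document}
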